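\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}
\newtheorem{claim}{Claim}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sb}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\del}[2]{\bm{#1}_{\setminus #2}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\VT}{\mathrm{VT}}

\begin{document}

\title{A Short Proof for Binary Reconstruction Codes Correcting One Deletion and One Substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\B(\bm{x})$ be the set of sequences obtained from a binary sequence $\bm{x}$ by one deletion and at most one substitution. An $(n,N;\B)$-reconstruction code is a set of sequences of length $n$, any two of whose balls share fewer than $N$ elements. Li, Sun, and Ge obtained such codes with redundancy $0$, $1$, $2$, $\log\log n+3$, $\log n+1$, and $3\log n+4$ for $N=4n-8$, $3n-4$, $2n+9$, $n+21$, $31$, and $7$, respectively. We give a short proof of all six statements on their full range $n\geq 14$. The main step is to explain each common output of two codewords by two deletions that are as close together as possible. After this choice, one counting argument takes the place of the enumeration of deletion positions. The proof gives $n+17$, $25$, and $5$ for the last three values of $N$, and it repairs an error in the original construction for $N=n+21$.
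\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{n} error-correcting code lets a receiver recover a codeword from a single noisy copy. For one deletion or one substitution, codes of nearly optimal size go back to Levenshtein \cite{Lev66}. When the two errors occur together, at least about $2\log n$ redundant bits are needed \cite{SWWY}.

Several distinct noisy copies can make up for a lack of redundancy. In Levenshtein's \emph{sequence reconstruction problem} \cite{Lev01}, $N$ copies determine the codeword exactly when any two error balls share fewer than $N$ elements. Cai et al.\ \cite{CKNY} and Chrisnata et al.\ \cite{CKY} fixed $N$ and asked how small the redundancy can be. For one deletion and one substitution, Li, Sun, and Ge \cite{LSG25} gave the six answers in the first two columns of Table~\ref{tab:main}. Their proof sorts pairs of sequences into six classes and runs a separate nested case analysis over the two deletion positions in each class. Their result for $N=7$ also relies on a lemma of Song, Cai, and Nguyen \cite{SCN}, whose proof is another case analysis.

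In this paper, we prove the whole table by a shorter route. A common output of $\bm{x}$ and $\bm{y}$ arises from one deletion in $\bm{x}$ and one in $\bm{y}$, and we choose these as close together as possible. At most two of the positions where $\bm{x}$ and $\bm{y}$ differ can lie outside the window between the deletions. Once the obvious common outputs are set aside, this leaves six possible patterns for each order of the deletions. Minimality of the window shows that each pattern produces at most two outputs. This count, together with a simpler one for pairs that have a common subsequence of length $n-1$, replaces all six enumerations. Apart from elementary probability, the only result we use without proof is Levenshtein's single-edit code.

Several ingredients come from earlier work. We keep the codes of \cite{LSG25}, with one correction explained in Remark~\ref{rmk:gap}, and their description of the obvious common outputs. Sorting by the order of the deletions and by the differences on either side of the window is due to Song, Cai, and Quek \cite{SCQ25}, who also proved the bound $4n-9$ for sequences at Hamming distance at least two. A form of our identity~\eqref{eq:add} appears in \cite[Lemma 3]{SCQ26}. For the last row we reprove the part of \cite[Lemma 1]{SCN} that we need, using the sign-change method of \cite{SB,SCN} without the division into cases. What we add is the shortest-window argument, a direct count giving $4n-9$ and $3n-5$, and the corrected code.

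Our aim is a short proof rather than the best constants. The value $N=5$ in the last row was already obtained in \cite{LSG26}, starting from a division of the intersection into eighteen subsets. That paper also reports, citing \cite{SCQ25}, that a finer analysis gives $N=18$ in the fifth row, which is better than our $25$.

Section~\ref{sec:pre} fixes notation and collects elementary facts. Section~\ref{sec:key} states three bounds on the intersection of two balls, and Section~\ref{sec:codes} derives the six codes from them. The bounds are proved in Section~\ref{sec:proof}, and Section~\ref{sec:concl} concludes.

\begin{table}[t]
\renewcommand\arraystretch{1.4}
\caption{Parameters of $(n,N;\B)$-Reconstruction Codes for $n\geq 14$}
\label{tab:main}
\centering
\begin{tabular}{c|c|c|c}
\hline\hline
Redundancy & $N$ in \cite{LSG25} & $N$ proved here & Reference\\
\hline
$0$ & $4n-8$ & $4n-8$ & Theorem \ref{thm:4n}\\
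$1$ & $3n-4$ & $3n-4$ & Theorem \ref{thm:3n}\\
$2$ & $2n+9$ & $2n+9$ & Theorem \ref{thm:2n}\\
$\log\log n+3$ & $n+21$ & $n+17$ & Theorem \ref{thm:n}\\
$\log n+1$ & $31$ & $25$ & Theorem \ref{thm:25}\\
$3\log n+4$ & $7$ & $5$ & Theorem \ref{thm:5}\\
\hline\hline
\end{tabular}
\end{table}

\section{Preliminaries}\label{sec:pre}

\subsection{Notations}

We write $\Sigma=\{0,1\}$, $\overline{\alpha}=1-\alpha$, $[i,j]=\{i,i+1,\ldots,j\}$, and $[n]=[1,n]$. Logarithms are to base two. For $\bm{x}=x_1\cdots x_n\in\Sigma^n$, let $\bm{x}_{[i,j]}=x_i\cdots x_j$, and let $\del{x}{i}$ be $\bm{x}$ with its $i$-th entry deleted. The number of ones in $\bm{x}$ is $\wt(\bm{x})$, the number of runs (maximal constant substrings) is $r(\bm{x})$, and $d_H$ is the Hamming distance. A sequence is \emph{alternating} if no two consecutive entries are equal.

For distinct $\bm{x},\bm{y}\in\Sigma^n$, we always put
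\[
\Delta=\{k:x_k\neq y_k\},\qquad h=|\Delta|,\qquad p=\min\Delta,\qquad q=\max\Delta,\qquad \rho=r(\bm{x})+r(\bm{y}).
\]
The ordered pair $(\bm{x},\bm{y})$ is \emph{shifted} if $\del{x}{p}=\del{y}{q}$, that is, if $x_{k+1}=y_k$ for all $k\in[p,q-1]$. Let $e\in\{0,1,2\}$ count the shifted pairs among $(\bm{x},\bm{y})$ and $(\bm{y},\bm{x})$. In particular, $h=1$ implies $e=2$. We call $\bm{x}$ and $\bm{y}$ \emph{transposed} if $\{\bm{x},\bm{y}\}=\{\bm{a}01\bm{b},\bm{a}10\bm{b}\}$ for some sequences $\bm{a},\bm{b}$.

\subsection{Errors and Codes}

The deletion ball, the substitution ball, and the single-deletion single-substitution ball of $\bm{x}\in\Sigma^n$ are
\[
\D(\bm{x})=\{\del{x}{i}:i\in[n]\},\qquad
\Sb(\bm{x})=\{\bm{z}\in\Sigma^n:d_H(\bm{x},\bm{z})\leq 1\},\qquad
\B(\bm{x})=\bigcup_{i\in[n]}\Sb(\del{x}{i}).
\]
Two arguments denote an intersection, as in $\B(\bm{x},\bm{y})=\B(\bm{x})\cap\B(\bm{y})$. A set $\C\subseteq\Sigma^n$ is an \emph{$(n,N;\B)$-reconstruction code} if $|\B(\bm{x},\bm{y})|<N$ for all distinct $\bm{x},\bm{y}\in\C$. Its \emph{redundancy} is $n-\log|\C|$.

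The codes are defined through the inversion number and the VT syndromes,
\[
\Inv(\bm{x})=|\{(i,j):i<j,\ x_i>x_j\}|,\qquad
\VT^{\kappa}(\bm{x})=\sum_{\nu=1}^{n}\nu^{\kappa-1}\sum_{i=\nu}^{n}x_i\quad(\kappa=1,2).
\]
Note that $\VT^1(\bm{x})=\sum_i ix_i$, and that replacing a substring $01$ by $10$ increases $\Inv$ by exactly one.

\subsection{Useful Tools}

\begin{lemma}[{\cite[Theorem 2]{Lev66}}]\label{lem:VT}
If $\bm{x},\bm{y}\in\Sigma^n$ are distinct and $\VT^1(\bm{x})\equiv\VT^1(\bm{y})\pmod{2n}$, then $\D(\bm{x},\bm{y})=\Sb(\bm{x},\bm{y})=\emptyset$. In particular, $e=0$ and $h\geq 3$.
\end{lemma}

We use the following facts about substitution balls without further mention. If $\bm{u}\in\Sigma^{n-1}$, then $|\Sb(\bm{u})|=n$. If $d_H(\bm{u},\bm{v})\geq 3$, then $\Sb(\bm{u},\bm{v})$ is empty. If $d_H(\bm{u},\bm{v})=1$, it equals $\{\bm{u},\bm{v}\}$. If $d_H(\bm{u},\bm{v})=2$, it consists of the two sequences obtained from $\bm{u}$ by flipping one of the two differing entries.

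The next two lemmas are standard; compare \cite[Lemma 5]{AY} and \cite{CKNY}.

\begin{lemma}\label{lem:del}
For $i\leq k$, the sequences $\del{x}{i}$ and $\del{x}{k}$ differ exactly at the coordinates $\nu\in[i,k-1]$ with $x_\nu\neq x_{\nu+1}$. Hence $|\D(\bm{x})|=r(\bm{x})$. Moreover, for fixed $k$, at most one sequence $\del{x}{i}$ with $i<k$, and at most one with $i>k$, is at distance one from $\del{x}{k}$.
\end{lemma}

\begin{IEEEproof}
The two sequences agree outside $[i,k-1]$, and at $\nu\in[i,k-1]$ they read $x_{\nu+1}$ and $x_\nu$. So they are equal exactly when $i$ and $k$ lie in the same run, and at distance one exactly when $i$ and $k$ lie in adjacent runs.
\end{IEEEproof}

\begin{lemma}\label{lem:shape}
If $e=2$, then $\bm{x}_{[p,q]}$ is alternating and $\bm{y}_{[p,q]}$ is its complement. If $h=2$ and $(\bm{x},\bm{y})$ is shifted, then $\bm{x}=\bm{a}\overline{\alpha}\alpha^{\ell}\bm{b}$ and $\bm{y}=\bm{a}\alpha^{\ell}\overline{\alpha}\bm{b}$, where $\alpha\in\Sigma$ and $\ell=q-p$.
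\end{lemma}

\begin{IEEEproof}
Start from $x_p\neq y_p$ and use induction on $k$. In the first case, $x_{k+1}=y_k$ and $y_{k+1}=x_k$ for $p\leq k<q$. In the second, $x_{k+1}=y_k$ for $p\leq k<q$ and $y_k=x_k$ for $p<k<q$, while $y_q\neq x_q$.
\end{IEEEproof}

\section{Key Lemmas}\label{sec:key}

The constructions rest on three lemmas, which are proved in Section~\ref{sec:proof}. In each of them, $\bm{x},\bm{y}\in\Sigma^n$ are distinct and $n\geq 5$.

\begin{lemma}[The Case of $h\geq 3$]\label{lem:far}
If $h\geq 3$, then $|\B(\bm{x},\bm{y})|$ is at most $24$, $n+16$, or $2n+8$ according as $e=0$, $1$, or $2$.
\end{lemma}

\begin{lemma}[The Case of $h\leq 2$]\label{lem:near}
If $h\leq 2$, then
\[
|\B(\bm{x},\bm{y})|\leq
\begin{cases}
\min\{2n+4,\ \rho+6\} & \text{if } e=0,\\
\min\{3n-5,\ n+\rho+6\} & \text{if } e\geq 1 \text{ and } \bm{x},\bm{y} \text{ are not transposed},\\
4n-9 & \text{if } \bm{x},\bm{y} \text{ are transposed}.
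\end{cases}
\]
\end{lemma}

\begin{lemma}[The Case of Equal Syndromes]\label{lem:syn}
If $\wt(\bm{x})\equiv\wt(\bm{y})\pmod 4$ and $\VT^\kappa(\bm{x})\equiv\VT^\kappa(\bm{y})\pmod{2n^\kappa}$ for $\kappa=1,2$, then $|\B(\bm{x},\bm{y})|\leq 4$.
\end{lemma}

\section{Reconstruction Codes}\label{sec:codes}

As in \cite{LSG25}, we assume $n\geq 14$ in this section, so that
\begin{equation}\label{eq:order}
24\leq n+16\leq 2n+8\leq 3n-5\leq 4n-9.
\end{equation}

\subsection{The Case of $N=4n+O(1)$}

\begin{theorem}\label{thm:4n}
The set $\Sigma^n$ is an $(n,4n-8;\B)$-reconstruction code.
\end{theorem}

\begin{IEEEproof}
By \eqref{eq:order}, every bound in Lemmas \ref{lem:far} and \ref{lem:near} is at most $4n-9$.
\end{IEEEproof}

\subsection{The Case of $N=3n+O(1)$}

\begin{theorem}\label{thm:3n}
For $m\geq 2$ and any $a$, the set $\{\bm{x}\in\Sigma^n:\Inv(\bm{x})\equiv a\pmod m\}$ is an $(n,3n-4;\B)$-reconstruction code. For $m=2$ and some $a$, its redundancy is at most $1$.
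\end{theorem}

\begin{IEEEproof}
The inversion numbers of transposed sequences differ by one, so no two codewords are transposed. All other bounds in Lemmas \ref{lem:far} and \ref{lem:near} are at most $3n-5$. For $m=2$, take the larger of the two classes.
\end{IEEEproof}

\subsection{The Case of $N=2n+O(1)$}

For a uniformly random $\bm{x}\in\Sigma^n$, the variable $r(\bm{x})-1$ is binomial with parameters $n-1$ and $1/2$. By symmetry,
\begin{equation}\label{eq:half}
\Pr\big[r(\bm{x})\leq\lceil n/2\rceil\big]\geq 1/2.
\end{equation}

\begin{theorem}\label{thm:2n}
For $m\geq 2$ and any $a$, the set $\{\bm{x}\in\Sigma^n:r(\bm{x})\leq\lceil n/2\rceil,\ \Inv(\bm{x})\equiv a\pmod m\}$ is an $(n,2n+9;\B)$-reconstruction code. For $m=2$ and some $a$, its redundancy is at most $2$.
\end{theorem}

\begin{IEEEproof}
Two codewords are not transposed and have $\rho\leq n+1$. So Lemma \ref{lem:far} gives at most $2n+8$, and Lemma \ref{lem:near} gives at most $2n+7$. The redundancy follows from \eqref{eq:half}.
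\end{IEEEproof}

\subsection{The Case of $N=n+O(1)$}

Let $m=\lceil\log n\rceil+3$. Let $\T$ be the set of $\bm{x}\in\Sigma^n$ with $r(\bm{x})\leq n/2+5$ that have no constant substring of length $m$ and no alternating substring of length $2m$.

\begin{lemma}\label{lem:T}
We have $|\T|/2^n\geq m/(4\log n)$.
\end{lemma}

\begin{IEEEproof}
Put $\theta=m-\log n\in[3,4)$ and choose $\bm{x}$ uniformly. Summing over starting positions, a run of length at least $m$ occurs with probability at most $(n-m+2)2^{-m}$. An alternating substring of length $2m$ occurs with probability at most $n2^{1-2m}\leq 2^{-m}$. The two probabilities add up to at most $n2^{-m}=2^{-\theta}$.

If $n\geq 64$, then \eqref{eq:half} gives
\[
\frac{|\T|}{2^n}\geq\frac12-2^{-\theta}\geq\frac14+\frac{\theta}{24}\geq\frac14+\frac{\theta}{4\log n}=\frac{m}{4\log n}.
\]
The second inequality holds at $\theta=3$ and $\theta=4$, and hence in between by convexity.

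If $14\leq n<64$, then $r(\bm{x})$ is symmetric about $(n+1)/2$ and has variance less than $16$. A value above $n/2+5$ exceeds the mean by at least $5$, so by Chebyshev's inequality it occurs with probability at most $16/50$. Thus $|\T|/2^n\geq 1-16/50-1/8>1/2$. This suffices because $m\leq 2\log n$ for $n\geq 14$.
\end{IEEEproof}

\begin{theorem}\label{thm:n}
For any $a_1,a_2$, the set $\{\bm{x}\in\T:\wt(\bm{x})\equiv a_1\pmod 2,\ \Inv(\bm{x})\equiv a_2\pmod m\}$ is an $(n,n+17;\B)$-reconstruction code. For some $a_1,a_2$, its redundancy is at most $\log\log n+3$.
\end{theorem}

\begin{IEEEproof}
Let $\bm{x},\bm{y}$ be distinct codewords, and apply Lemma \ref{lem:shape}. If $e=2$, they differ by complementing an alternating substring. Its length is even by the weight constraint, say $2\ell$, and then the inversion numbers differ by $\ell$. If $h=2$ and $e=1$, they differ by moving a symbol across a constant substring of some length $\ell$, and again the inversion numbers differ by $\ell$. In both cases $1\leq\ell<m$ by the definition of $\T$, a contradiction.

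So either $h\geq 3$ and $e\leq 1$, or $h=2$ and $e=0$. Since $\rho\leq n+10$, Lemmas \ref{lem:far} and \ref{lem:near} give $|\B(\bm{x},\bm{y})|\leq n+16$. By Lemma \ref{lem:T}, one of the $2m$ classes has at least $2^n/(8\log n)$ elements.
\end{IEEEproof}

\begin{remark}\label{rmk:gap}
The code in \cite[Theorem IV.6]{LSG25} allows runs of length up to an even number $P\geq\log n+3$, but fixes $\Inv$ only modulo $1+P/2$. It therefore does not exclude the case $h=2$, $e=1$. For example, take $n=64$, $P=10$, and $\bm{b}=(1100)^{14}1$. Then $\bm{x}=10^6\bm{b}$ and $\bm{y}=0^61\bm{b}$ lie in the same class of that construction. However, $\B(\bm{x},\bm{y})$ contains $\Sb(0^6\bm{b})\cup\D(0^7\bm{b})$, which has $64+30-2=92>n+20$ elements. Theorem \ref{thm:n} uses a modulus larger than every run length and still attains the stated redundancy.
\end{remark}

\subsection{The Case of $N=O(1)$}

\begin{theorem}\label{thm:25}
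For any $a$, the set $\{\bm{x}\in\Sigma^n:\VT^1(\bm{x})\equiv a\pmod{2n}\}$ is an $(n,25;\B)$-reconstruction code. For some $a$, its redundancy is at most $\log n+1$.
\end{theorem}

\begin{IEEEproof}
Combine Lemmas \ref{lem:VT} and \ref{lem:far}, and take the largest of the $2n$ classes.
\end{IEEEproof}

\begin{theorem}\label{thm:5}
For any $a_0,a_1,a_2$, the set
\[
\{\bm{x}\in\Sigma^n:\wt(\bm{x})\equiv a_0\pmod 4,\ \ \VT^\kappa(\bm{x})\equiv a_\kappa\pmod{2n^\kappa}\text{ for }\kappa=1,2\}
\]
is an $(n,5;\B)$-reconstruction code. For some $a_0,a_1,a_2$, its redundancy is at most $3\log n+4$.
\end{theorem}

\begin{IEEEproof}
Apply Lemma \ref{lem:syn}, and take the largest of the $16n^3$ classes.
\end{IEEEproof}

\section{Missing Proofs}\label{sec:proof}

Fix distinct $\bm{x},\bm{y}\in\Sigma^n$. Following \cite{LSG25}, we first set aside the obvious common outputs. Let $S$ be the union of $\Sb(\del{x}{p})$, included if $(\bm{x},\bm{y})$ is shifted, and $\Sb(\del{y}{p})$, included if $(\bm{y},\bm{x})$ is shifted. Put
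\[
D=\bigcup_{\bm{c}\in\Sb(\bm{x},\bm{y})}\D(\bm{c}),\qquad E=\B(\bm{x},\bm{y})\setminus(S\cup D).
\]
Then
\begin{equation}\label{eq:split}
|\B(\bm{x},\bm{y})|\leq|S|+|D\setminus S|+|E|.
\end{equation}

\subsection{Shortest Windows}

A \emph{witness} of $\bm{z}\in E$ is a pair $(i,j)$ with $\bm{z}\in\Sb(\del{x}{i},\del{y}{j})$. For each $\bm{z}\in E$, fix a witness for which $|i-j|$ is \emph{as small as possible}. Let $E^+$ consist of the $\bm{z}$ whose fixed witness has $i\leq j$, and let $E^-=E\setminus E^+$. We study $E^+$. Everything proved about it holds for $E^-$ with the roles of $\bm{x}$ and $\bm{y}$ exchanged.

\begin{claim}\label{cla:core}
Let $\bm{z}\in E^+$ have fixed witness $(i,j)$. At most two elements of $\Delta$ lie outside $[i,j]$, and none do if $h\leq 2$. Hence $\Delta\cap[i,j]$ is nonempty. If $s$ and $t$ are its least and greatest elements, then
\begin{equation}\label{eq:add}
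d_H(\del{x}{i},\del{x}{s})+d_H(\del{x}{s},\del{y}{t})+d_H(\del{y}{t},\del{y}{j})=d_H(\del{x}{i},\del{y}{j})\leq 2.
\end{equation}
\end{claim}

\begin{IEEEproof}
If $k\in\Delta\setminus[i,j]$, then $x_k$ and $y_k$ occupy the same coordinate of $\del{x}{i}$ and $\del{y}{j}$, so these sequences differ there. As they are at distance at most two, there are at most two such $k$. At such a coordinate $\bm{z}$ disagrees with one of the two sequences, say $\del{x}{i}$. Then $\bm{z}\in\D(\bm{c})$, where $\bm{c}$ is $\bm{x}$ with its $k$-th entry flipped. If $h\leq 2$, then $\bm{c}\in\Sb(\bm{x},\bm{y})$ and $\bm{z}\in D$, which is excluded.

By Lemma \ref{lem:del}, the first term of \eqref{eq:add} counts only coordinates in $[i,s-1]$, and the third only coordinates in $[t,j-1]$. The sequences $\del{x}{s}$ and $\del{y}{t}$ agree on both intervals, because $\Delta$ misses $[i,s-1]$ and $[t+1,j]$. So the three sets of differing coordinates are disjoint, and the distances add.
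\end{IEEEproof}

We call $(s,t)$ the \emph{core} of $\bm{z}$. It is determined by how many elements of $\Delta$ lie to the left of $s$ and how many lie to the right of $t$. These two numbers have sum at most two, so there are at most six cores. If $h\leq 2$, the only core is $(p,q)$.

\begin{claim}\label{cla:unshifted}
Suppose $(\bm{x},\bm{y})$ is not shifted. Then each core belongs to at most two elements of $E^+$, and every $\bm{z}\in E^+$ has $d_H(\del{x}{i},\del{y}{j})=2$. In particular, $|E^+|\leq 12$, and $|E^+|\leq 2$ if $h\leq 2$.
\end{claim}

\begin{IEEEproof}
Let $\bm{z}$ have core $(s,t)$, and put $\bm{u}=\del{x}{s}$ and $\bm{v}=\del{y}{t}$. If $\bm{u}=\bm{v}$, then no element of $\Delta$ lies outside $[s,t]$, so $(s,t)=(p,q)$ and the pair is shifted. Thus $d_H(\bm{u},\bm{v})\in\{1,2\}$.

If $d_H(\bm{u},\bm{v})=2$, then \eqref{eq:add} forces $(\del{x}{i},\del{y}{j})=(\bm{u},\bm{v})$, and $\bm{z}$ is one of the two elements of $\Sb(\bm{u},\bm{v})$.

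Let $d_H(\bm{u},\bm{v})=1$. Then $s<t$, since $s=t$ would give $h-1=d_H(\bm{u},\bm{v})=1$, and for $h=2$ the core is $(p,q)$ with $p<q$. Now we use minimality. Moving a deletion by one place changes at most one coordinate, so
\[
\bm{u}\in\Sb(\del{x}{(s+1)},\del{y}{t}),\qquad \bm{v}\in\Sb(\del{x}{s},\del{y}{(t-1)}).
\]
In both pairs the deletions are at distance $t-s-1<j-i$. Hence $\bm{z}\notin\{\bm{u},\bm{v}\}=\Sb(\bm{u},\bm{v})$, and so $(\del{x}{i},\del{y}{j})\neq(\bm{u},\bm{v})$. Exactly one of the two outer terms in \eqref{eq:add} therefore equals one, and the other is zero. If the first equals one, then $i<s$, and Lemma \ref{lem:del} determines $\del{x}{i}$ from $s$. The set $\Sb(\del{x}{i},\bm{v})$ has two elements, one of which is $\bm{u}$, so $\bm{z}$ is the other. In the same way, $\bm{z}$ is determined if the third term equals one.
\end{IEEEproof}

\begin{claim}\label{cla:shifted}
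Suppose $(\bm{x},\bm{y})$ is shifted. Then $|E^+|\leq 4$. If $h\leq 2$, then $|E^+|\leq 1$, and $E^+$ is empty when $p=1$ or $q=n$.
\end{claim}

\begin{IEEEproof}
Put $\bm{w}=\del{x}{p}=\del{y}{q}$, and let $\bm{z}\in E^+$ have core $(s,t)$. As $\bm{z}\notin\Sb(\bm{w})$, both $\del{x}{i}$ and $\del{y}{j}$ differ from $\bm{w}$. We have $\max\{i,p\}\leq s\leq\min\{j,q\}$. By Lemma \ref{lem:del}, $\del{x}{i}$ differs from $\bm{w}$ only at coordinates less than $s$, and $\del{y}{j}$ only at coordinates at least $s$. So the two distances from $\bm{w}$ add up to $d_H(\del{x}{i},\del{y}{j})\leq 2$, and both equal one.

Lemma \ref{lem:del} now leaves two choices for $\del{x}{i}$ and two for $\del{y}{j}$. They determine $\bm{z}$ as the element of $\Sb(\del{x}{i},\del{y}{j})$ other than $\bm{w}$. If $h\leq 2$, then $[p,q]\subseteq[i,j]$, so $i<p$ and $j>q$, which leaves one choice for each.
\end{IEEEproof}

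\subsection{Proof of Lemma \ref{lem:far}}

Since $h\geq 3$, the set $D$ is empty. Consider each of the ordered pairs $(\bm{x},\bm{y})$ and $(\bm{y},\bm{x})$. If it is shifted, it contributes at most $n$ elements to $S$ and, by Claim \ref{cla:shifted}, at most $4$ to $E$. Otherwise it contributes nothing to $S$ and, by Claim \ref{cla:unshifted}, at most $12$ to $E$. Thus \eqref{eq:split} gives $|\B(\bm{x},\bm{y})|\leq e(n+4)+12(2-e)$.

\subsection{Proof of Lemma \ref{lem:near}}

Here $\Sb(\bm{x},\bm{y})$ consists of
\[
\bm{x}'=\bm{x}_{[1,p]}\bm{y}_{[p+1,n]}\qquad\text{and}\qquad\bm{y}'=\bm{y}_{[1,p]}\bm{x}_{[p+1,n]}.
\]
Exchanging the suffixes can create new run boundaries only at the cut, so $|D|\leq r(\bm{x}')+r(\bm{y}')\leq\min\{2n,\rho+2\}$. Claims \ref{cla:unshifted} and \ref{cla:shifted} give $|E|\leq 4$. By Lemma \ref{lem:shape}, $|S|=0$ if $e=0$, $|S|=2n-2$ if $\bm{x},\bm{y}$ are transposed, and $|S|=n$ otherwise. Now \eqref{eq:split} gives every bound except $3n-5$ and $4n-9$.

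For these two, let $e\geq 1$. The set $D$ is listed by the $2n$ deletions $\del{c}{k}$ with $\bm{c}\in\{\bm{x}',\bm{y}'\}$ and $k\in[n]$. We count deletions that land in $S$, using again that $\del{c}{k}$ and $\del{c}{(k+1)}$ are at distance at most one. Let $I=[p-1,q+1]\cap[n]$.

\emph{Either $h=1$, or $\bm{x},\bm{y}$ are transposed.} Put $\varepsilon=1$ if $1<p$ and $q<n$, and $\varepsilon=0$ otherwise. Then $|I|=h+1+\varepsilon$. Both ordered pairs are shifted, so $|E|\leq 2\varepsilon$ by Claim \ref{cla:shifted}. Each $\bm{c}\in\{\bm{x}',\bm{y}'\}$ is constant on $[p,q]$ and satisfies $\Sb(\del{c}{p})\subseteq S$. Hence $\del{c}{k}\in S$ for all $k\in I$.

One more deletion lands in $S$. Indeed, $n\geq 5$ implies $p\geq 3$ or $q\leq n-2$, and by reversal we may assume $p\geq 3$. The sequences $\bm{x}'$ and $\bm{y}'$ agree at $p-1$ and differ at $p$, so one of them has $c_{p-1}=c_p$. For it, $\del{c}{(p-1)}=\del{c}{p}$, and so $\del{c}{(p-2)}\in S$. Therefore
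\[
|\B(\bm{x},\bm{y})|\leq|S|+\big(2n-2(h+1+\varepsilon)-1\big)+2\varepsilon=|S|+2n-2h-3.
\]
This is $3n-5$ for $h=1$ and $4n-9$ for transposed sequences.

\emph{The remaining pairs.} By Lemma \ref{lem:shape}, we may assume $\bm{x}=\bm{a}\overline{\alpha}\alpha^\ell\bm{b}$ and $\bm{y}=\bm{a}\alpha^\ell\overline{\alpha}\bm{b}$ with $\ell\geq 2$. Then
\[
S=\Sb(\bm{a}\alpha^\ell\bm{b}),\qquad\bm{x}'=\bm{a}\overline{\alpha}\alpha^{\ell-1}\overline{\alpha}\bm{b},\qquad\bm{y}'=\bm{a}\alpha^{\ell+1}\bm{b}.
\]
The deletions from $\bm{y}'$ at $k\in I$ and from $\bm{x}'$ at $k\in\{p,q\}$ land in $S$. As $|I|\geq 4$, we get $|D\setminus S|\leq 2n-6$. Claim \ref{cla:shifted} gives $|E^+|\leq 1$. Finally, $d_H(\del{y}{p},\del{x}{q})=2$, so \eqref{eq:add} places every element of $E^-$ in
\[
\Sb(\del{y}{p},\del{x}{q})=\{\bm{a}\alpha^\ell\bm{b},\ \bm{a}\overline{\alpha}\alpha^{\ell-2}\overline{\alpha}\bm{b}\}\subseteq S\cup D.
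\]
Thus $E^-$ is empty, and $|\B(\bm{x},\bm{y})|\leq n+(2n-6)+1=3n-5$.

\subsection{Proof of Lemma \ref{lem:syn}}

By Lemma \ref{lem:VT}, $e=0$ and $h\geq 3$, so $\B(\bm{x},\bm{y})=E$. We show that every $\bm{z}\in E^+$ has core $(p,q)$. Claim \ref{cla:unshifted} then gives $|E^+|\leq 2$, and likewise $|E^-|\leq 2$.

Let $(i,j)$ be the fixed witness of $\bm{z}$. By Claim \ref{cla:unshifted}, $d_H(\del{x}{i},\del{y}{j})=2$. In the expression
\[
\wt(\bm{x})-\wt(\bm{y})=(x_i-y_j)+\big(\wt(\del{x}{i})-\wt(\del{y}{j})\big),
\]
the first summand lies in $\{0,\pm1\}$ and the second in $\{0,\pm2\}$. Their sum is divisible by four, so both vanish. Let $\bm{w}$ be obtained from $\bm{x}$ by moving the entry $x_i$ to position $j$, so that $\del{w}{j}=\del{x}{i}$ and $w_j=y_j$. Then $\bm{w}$ and $\bm{y}$ have equal weight and differ in exactly two positions $k_1<k_2$. Put $\sigma=w_{k_1}-y_{k_1}\in\{\pm1\}$. Comparing $\bm{x}$ with $\bm{w}$, and $\bm{w}$ with $\bm{y}$, gives
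\[
F(\nu):=\sum_{k\leq\nu}(x_k-y_k)=H(\nu)+G(\nu),
\]
where $H(\nu)=x_i-x_{\nu+1}$ on $[i,j-1]$, $G(\nu)=\sigma$ on $[k_1,k_2-1]$, and each is zero elsewhere. The values of $H$ all lie in $\{0,1\}$ or all lie in $\{0,-1\}$. In particular, $|F|\leq 2$, and $\sigma F\geq 0$ on $[k_1,k_2-1]$.

Suppose that some element of $\Delta$ lies outside $[i,j]$. Since $\bm{x}$ and $\bm{w}$ agree there, $k_1<i$ or $k_2>j$. If $k_1<i$, then $\sigma F(\nu)\geq 0$ for $\nu<k_2$ and $F(\nu)=H(\nu)$ for $\nu\geq k_2$. If $k_2>j$, then $F(\nu)=H(\nu)$ for $\nu<k_1$ and $\sigma F(\nu)\geq 0$ for $\nu\geq k_1$. Either way, there is an integer $\tau$ such that $F$ does not change sign on $\nu<\tau$ and does not change sign on $\nu\geq\tau$.

Since $F(n)=0$, for $\kappa=1,2$ we have
\[
\VT^\kappa(\bm{y})-\VT^\kappa(\bm{x})=\sum_{\nu=1}^{n-1}(\nu+1)^{\kappa-1}F(\nu).
\]
This number is divisible by $2n^\kappa$ and smaller than $2n^\kappa$ in absolute value, so it is zero. Hence both $F(\nu)$ and $(\nu-\tau+\frac12)F(\nu)$ sum to zero over $\nu$. One of these two functions never changes sign, so $F$ vanishes identically and $\bm{x}=\bm{y}$. This contradiction shows that $\Delta\subseteq[i,j]$, so the core is $(p,q)$.

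\section{Conclusion}\label{sec:concl}

Choosing the two deletions as close together as possible leaves at most two common outputs for each of at most twelve patterns, beyond the obvious ones. This gives all six redundancy bounds of \cite{LSG25} with a short argument. It would be interesting to know whether the same choice also shortens the proofs for smaller constant $N$ in \cite{LSG26}, or those for two substitutions in \cite{SCQ26}.

\end{document}
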